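\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\title{Spanning bipartite connectivity via the double cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(k,n)$ be the least $s$ such that every $s$-connected graph on $n$ vertices has a spanning bipartite $k$-connected subgraph. Gutin, Hao and Zhou proved that $f(k,n)\le 6(k-1)\log_2\frac n{k-1}$ for $2\le k\le n/2$. We give a short proof by a different method: we count the components of a random induced subgraph of the bipartite double cover. The same proof gives $f(k,n)\le 18k+10\log_2 n$.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, and $\log$ means $\log_2$. Thomassen~\cite{T} conjectured that $f(k,n)$ is bounded by a function of $k$. Delcourt and Ferber~\cite{DF} proved $f(k,n)=O(k^3\log n)$, and Yuster~\cite{Y} proved $f(k,n)\le22k^2\log n$. Gutin, Hao and Zhou improved this as follows.

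\begin{theorem}[\cite{GHZ}]\label{thm:ghz}
For all integers $2\le k\le n/2$,
\[
f(k,n)\le\min\left\{n-1,\ \left\lfloor6(k-1)\log\frac n{k-1}\right\rfloor\right\}.
\]
\end{theorem}

Christoph, Hunter and Sudakov~\cite{CHS} then showed that an $s$-connected graph with $s=\omega(\log n)$ has a spanning bipartite $\Omega(s)$-connected subgraph. Their theorem is asymptotic and its constant is unspecified, so it does not give Theorem~\ref{thm:ghz} as stated. We prove the following explicit bound. It implies Theorem~\ref{thm:ghz} in a few lines when $k\ge3$, and the case $k=2$ is an easy ear argument.

\begin{theorem}\label{thm:new}
Let $k\ge2$ and $s\ge1$, and let $G$ be an $s$-connected graph on $n$ vertices. If
\[
s\ge18(k-1)+10\log(3n/s),
\]
then $G$ has a spanning bipartite $k$-connected subgraph. In particular, $f(k,n)\le18k+10\log n$.
\end{theorem}

\paragraph{What is new.}
The proof has two main ingredients.
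\begin{itemize}
\item The bichromatic graph of a random partial colouring of $G$ has, on average, no more components than an \emph{independent} vertex sample of the double cover of $G$. This removes bipartiteness from the problem.
\item For an independent vertex sample of a highly connected graph, one injection and one integration bound the expected number of pairs of components (Lemma~\ref{lem:sample}).
\end{itemize}
We use none of the apparatus of~\cite{GHZ}: the minimum partition, the boundary matchings, the weighted potential, the size barrier, and the pruning and separator descent. We also avoid the sprinkling method of~\cite{CHS}, with its many rounds of adaptive exposure, doubling lemma and tail estimates.

\paragraph{Borrowed ideas.}
Detecting a small separator by deleting random vertices (Step~3 below) is the thinning step of~\cite{CHS}. Lemma~\ref{lem:sample} is an explicit version of the fact that vertex sampling keeps a highly connected graph connected. That fact is due to Censor-Hillel, Ghaffari, Giakkoupis, Haeupler and Kuhn~\cite{CGGHK} and was reproved in~\cite{CHS}. Like those papers, we join components by paths with one or two inner vertices. For edge sampling, following the number of components as the density grows goes back to Lomonosov and Polesskii~\cite{LP}. The bound $f(2,n)\le3$ is in~\cite{Y}. Everything we need from these sources is proved below.

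\section{Components of a random induced subgraph}

For a set $S$ of vertices of a graph $D$, let $c(S)$ be the number of components of $D[S]$, with $c(\varnothing)=0$. For $x\notin S$, let $M_S(x)$ be the set of those components that contain a neighbour of $x$. Then
\begin{equation}\label{eq:add}
c(S+x)=c(S)+1-|M_S(x)|.
\end{equation}
A \emph{$p$-random} set contains each vertex independently with probability $p$.

\begin{lemma}\label{lem:sample}
Let $D$ be a $\kappa$-connected graph on $N$ vertices, where $\kappa\ge1$, and let $S\subseteq V(D)$ be $p$-random, where $0<p<1$. Then
\[
\E\binom{c(S)}2\le\Bigl(\frac N\kappa\Bigr)^2\bigl((1-p)e^p\bigr)^\kappa .
\]
\end{lemma}

\begin{proof}
Write $c=c(S)$, $M=M_S$ and $g(p)=\E[c(c-1)]$. We count two kinds of pairs.
\begin{itemize}
\item A \emph{link} is a pair $(x,C)$ with $x\notin S$, $C\in M(x)$ and $|M(x)|\ge2$.
\item A \emph{half-link} is an ordered pair $(x,y)$ of adjacent vertices outside $S$ with $|M(x)|\ge1$, $|M(y)|\le1$ and $M(x)\cap M(y)=\varnothing$.
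\end{itemize}
Let $I$ and $J$ be the numbers of links and half-links of $S$.

\medskip\noindent\emph{If $c\ge2$, then $I+J\ge\kappa c$.}
Fix a component $C$. The external neighbourhood of $C\cup\{t\notin S:M(t)=\{C\}\}$ avoids $S$ and separates $C$ from the other components, so it has at least $\kappa$ vertices $z$. If $C\in M(z)$, then $(z,C)$ is a link. Otherwise $z$ has a neighbour $t$ with $M(t)=\{C\}$. In that case $(z,t)$ is a half-link if $M(z)\ne\varnothing$, and $(t,z)$ is a half-link if $M(z)=\varnothing$. These two types differ in whether $M$ is empty at the second entry, so each pair obtained determines $z$ and $C$. The claim follows.

\medskip\noindent\emph{Half-links give links.}
Let $(x,y)$ be a half-link of $S$, and let $C'$ be the component of $y$ in $D[S+y]$. Then $c(S+y)\ge c(S)$, and $(x,C')$ is a link of $S+y$. The map $(S,x,y)\mapsto(S+y,x,C')$ is injective, because $y$ is the only neighbour of $x$ in $C'$. The outcome $S$ is $(1-p)/p$ times as likely as $S+y$, so $\E[(c-1)J]\le\frac{1-p}p\,\E[(c-1)I]$. Therefore
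\begin{equation}\label{eq:links}
\kappa\,g(p)\le\E[(c-1)(I+J)]\le\frac1p\,\E[(c-1)I].
\end{equation}

\medskip\noindent\emph{Links make $g$ decay.}
For $x\notin S$, let $\Delta_x$ be the change in $c(c-1)$ when $x$ is added to $S$. Differentiating the polynomial $g$ term by term gives the Margulis--Russo formula
\[
(1-p)\,g'(p)=\E\sum_{x\notin S}\Delta_x .
\]
Put $m=|M(x)|$. By~\eqref{eq:add}, $\Delta_x=(c+1-m)(c-m)-c(c-1)$. So $\Delta_x\le-m(c-1)$ if $m\ge2$, while $\Delta_x=0$ if $m=1$, and $\Delta_x=2c\le2|S|$ if $m=0$. A given vertex and all its neighbours lie outside $S$ with probability at most $(1-p)^{\kappa+1}$, and conditionally on this the mean of $|S|$ is at most $pN$. Using~\eqref{eq:links}, we get
\[
(1-p)\,g'(p)\le2N^2p(1-p)^{\kappa+1}-\E[(c-1)I]\le2N^2p(1-p)^{\kappa+1}-\kappa p\,g(p).
\]
This rearranges to
\[
\frac{d}{dp}\left[\frac{g(p)}{((1-p)e^p)^\kappa}\right]\le2N^2p\,e^{-\kappa p}.
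\]
Since $g(0)=0$ and $\int_0^\infty te^{-\kappa t}\,dt=\kappa^{-2}$, integration proves the lemma.
\end{proof}

\section{Proof of Theorem~\ref{thm:new}}

Put $r=k-1$ and $\kappa=s-2r$. Since $n>s$, the hypothesis gives $s\ge18r$, and hence
\begin{equation}\label{eq:kappa}
\kappa\ge8s/9,\qquad \kappa\ge16r+10\log(3n/s).
\end{equation}
Suppose that $G$ has no spanning bipartite $k$-connected subgraph. Let $D$ be the \emph{double cover} of $G$: its vertex set is $V(G)\times\{\text{red},\text{blue}\}$, and $(u,i)$ is adjacent to $(v,j)$ when $uv\in E(G)$ and $i\ne j$.

\paragraph{Step 1: $D$ is $\kappa$-connected.}
Let $Y\subseteq V(D)$ with $|Y|<\kappa$, and let $X$ be its projection to $V(G)$. Then $G-X$ is $(2r+1)$-connected, and every vertex of $X$ has at least $2r+1$ neighbours in $G-X$. If $G-X$ were bipartite, each vertex of $X$ would have $k$ neighbours on one side. Joining it to those neighbours preserves bipartiteness and $k$-connectivity, so we would obtain a spanning bipartite $k$-connected subgraph.

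Thus $G-X$ is connected and not bipartite. Any two of its vertices are joined by walks of both parities, so its double cover is connected. Every other vertex of $D-Y$ has a neighbour in that double cover. Hence $D-Y$ is connected.

\paragraph{Step 2: a random partial colouring leaves few components.}
Let $p=4/9$. Independently for each vertex of $G$, colour it red with probability $p$, colour it blue with probability $p$, and delete it with probability $1/9$. The chosen pairs (vertex, colour) form a set $T\subseteq V(D)$. The graph $D[T]$ is a copy of the graph formed by the surviving vertices and the bichromatic edges.

Let $S\subseteq V(D)$ be $p$-random. We claim that $\E\,c(T)\le\E\,c(S)$. Pass from the distribution of $T$ to that of $S$ one vertex $v\in V(G)$ at a time. Let $a,b$ be the two copies of $v$, and condition on the set $Z$ chosen outside $\{a,b\}$. The change at $v$ raises the probabilities of choosing $\varnothing$ and $\{a,b\}$ by $p^2$ each, and lowers those of $\{a\}$ and $\{b\}$ by $p^2$ each. By~\eqref{eq:add}, the expected number of components changes by
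\[
p^2\bigl(c(Z+a+b)-c(Z+b)-c(Z+a)+c(Z)\bigr)=p^2\bigl(|M_Z(a)|-|M_{Z+b}(a)|\bigr).
\]
This is nonnegative: $b$ is not adjacent to $a$, so adding $b$ can only merge the components adjacent to $a$. The claim follows.

Now $c\le1+\binom c2$ for every integer $c\ge0$, and $(1-p)e^p=0.866\ldots<2^{-1/5}$. So Lemma~\ref{lem:sample}, \eqref{eq:kappa} and $2^{16}>9^5$ give
\begin{equation}\label{eq:upper}
\E\,c(T)-1\le\Bigl(\frac{2n}\kappa\Bigr)^2\,2^{-\kappa/5}
\le\Bigl(\frac{9n}{4s}\Bigr)^2\Bigl(\frac s{3n}\Bigr)^2\,2^{-16r/5}
<\frac9{16}\cdot9^{-r}.
\end{equation}

\paragraph{Step 3: small separators force more components.}
Generate $T$ by first colouring all of $G$ uniformly at random and then deleting each vertex with probability $1/9$. Whatever the colouring, its bichromatic graph is not $k$-connected, so some set $X$ of at most $r$ vertices separates two vertices $u,v$ in it. With probability at least $(8/9)^2\,9^{-r}$, all of $X$ is deleted while $u$ and $v$ survive, and then $c(T)\ge2$. On the other hand, $c(T)=0$ has probability $9^{-n}\le9^{-r-2}$. Hence
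\[
\E\,c(T)-1\ge\Bigl(\frac{64}{81}-\frac1{81}\Bigr)9^{-r}=\frac79\cdot9^{-r},
\]
contradicting~\eqref{eq:upper}. For the last assertion of the theorem, take $s=\lceil18r+10\log n\rceil$.\qed

\section{Proof of Theorem~\ref{thm:ghz}}

The only $(n-1)$-connected graph on $n$ vertices is $K_n$, and it contains the $k$-connected graph $K_{k,n-k}$. So $f(k,n)\le n-1$. Put $r=k-1$, $L=\log(n/r)>1$ and $s=\lfloor6rL\rfloor$. We may assume $s<n-1$, so that $6L<2^L$. Since $2^t\le6t$ on $[1,4]$ by convexity, we have $L>4$ and $s\ge24r$. If $k\ge3$, then
\[
18r+10\log(3n/s)\le18r+10(L-3)=6rL-(6r-10)(L-3)<6rL-2<s,
\]
and Theorem~\ref{thm:new} applies.

If $k=2$, then $3$-connectivity already suffices. By Menger's theorem, any two vertices are joined by three internally disjoint paths, and two of these form an even cycle. So there is a bipartite $2$-connected subgraph. Take one, $B$, with as many vertices as possible, and colour it properly. If some vertex $v$ lies outside $B$, Menger's theorem gives three paths from $v$ to $B$ that are disjoint apart from $v$ and meet $B$ only at their ends. Extend the colouring of $B$ alternately along each path. Two of the paths give $v$ the same colour, and adding them to $B$ yields a larger bipartite $2$-connected subgraph. Hence $B$ is spanning.\qed

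\end{document}
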